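\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Closed range embeddings]{Closed range embeddings of Hardy, Bergman and model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all measures $\mu$ on the closed unit disk, absolutely continuous on the circle, for which $H^p\cap L^q(\mu)$ is closed in $L^q(\mu)$. Here $0<p,q\le\infty$, and no Carleson condition is imposed. The proof rests on a description of the data that admit free $H^p$ interpolation on an arbitrary Blaschke sequence, valid also for $p<1$. We then treat Bergman spaces with general weights and take up Dyakonov's question on the model spaces $K^p_\theta$. For these, a Carleson measure with closed range is either sampling or interpolating, unless $p=1$ or $p=2$. Both exceptions occur.
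\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\D$ for the open unit disk, $\T$ for the unit circle and $m$ for Lebesgue measure on $\T$ with total mass $1$. The measure of an arc $I$ is also denoted by $|I|$. For $0<p\le\infty$, the symbol $\|\cdot\|_p$ means the (quasi)norm of $L^p=L^p(\T,m)$ or of the Hardy space $H^p$, for whose basic theory we refer to \cite{G}. We put $1/\infty=0$, and $p'$ is the exponent conjugate to $p\ge1$. The signs $\lesssim$ and $\asymp$ indicate one-sided and two-sided estimates up to constant factors.

Let $\Z=\{z_n\}$ be a finite or infinite Blaschke sequence of distinct points of $\D$. We attach to it the numbers
$$\rho_n:=\prod_{k\ne n}\left|\frac{z_k-z_n}{1-\ov z_kz_n}\right|$$
and the open arcs $I_n$ with center $z_n/|z_n|$ and $|I_n|=1-|z_n|$ (with $I_n=\T$ if $z_n=0$). The characteristic function of $I_n$ is $\chi_n$, and $H^p|_\Z$ is the space of sequences $\{f(z_n)\}$ with $f\in H^p$. By the theorems of Carleson, Shapiro--Shields \cite{SS} and Kabaila \cite{Ka}, the condition $\inf\rho_n>0$ characterizes the interpolating sequences for each $H^p$.

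Our starting point is a theorem of Dyakonov \cite[Theorem 1.1]{Dy}. Let $0<p,q<\infty$, and let $\mu$ be a measure on $\D$, with infinite support, such that $H^p\subset L^q(\mu)$. The theorem says that this embedding has closed range exactly when
\begin{equation}\label{dy}
p=q\quad\text{and}\quad\mu=\sum_na_n\delta_{z_n},\quad\text{with}\quad\inf_n\rho_n>0,\quad a_n\asymp1-|z_n|.
\end{equation}
Carleson measures that charge the circle had been treated, for $p=q$, in \cite{LLQR}.

The inclusion $H^p\subset L^q(\mu)$ is not needed in order to pose the problem. Let $\mu$ be any $\sigma$-finite Borel measure on $\ov\D$ whose restriction to $\T$ has the form $h\,dm$, so that $H^p$ functions are defined $\mu$-a.e. We ask: \emph{when is the range of the restriction map}
\begin{equation}\label{emb}
J:H^p\cap L^q(\mu)\to L^q(\mu)
\end{equation}
\emph{closed?} Our main result answers this for all exponents. To state it, put
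$$\frac1r:=\frac1p-\frac1q\quad\text{if }p\le q,\qquad
s:=\begin{cases}q'&\text{if }1<q\le\infty,\\ \infty&\text{if }0<q\le1,\end{cases}$$
and let $\Lambda$ be the relatively closed support of $\mu|_\D$ in $\D$.

\begin{thm}\label{hardy}
Let $0<p,q\le\infty$, let $\mu$ be as above, and assume that $H^p\cap L^q(\mu)\ne\{0\}$. The map \eqref{emb} has closed range if and only if one of the following holds.

{\rm(a)} $p\le q<\infty$, $h>0$ a.e., and $h^{-1/q}\in L^r$.

{\rm(b)} $q=\infty$, and almost every point of $\{h=0\}$ is a nontangential limit of points of $\Lambda$.

{\rm(c)} $\mu=\sum_na_n\delta_{z_n}$, where $a_n>0$ and $\{z_n\}$ is a Blaschke sequence, and the numbers
$$\beta_n:=\frac1{\rho_n}\left(\frac{1-|z_n|}{a_n}\right)^{1/q}$$
satisfy
\begin{align}
&\Big(\sum_n\beta_n^s\chi_n\Big)^{1/s}\in L^r&&\text{if }p<q,\label{c1}\\
&\sup_I\,|I|^{1/p-1/q}\Big(\frac1{|I|}\sum_{I_n\subset I}\beta_n^s|I_n|\Big)^{1/s}<\infty&&\text{if }q\le p.\label{c2}
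\end{align}
In case {\rm(c)}, the range is all of $L^q(\mu)$.
\end{thm}

Here $I$ runs over the arcs of $\T$, including $\T$ itself. For $s=\infty$, the two expressions $(\dots)^{1/s}$ mean $\sup_n\beta_n\chi_n$ and $\sup_{I_n\subset I}\beta_n$.

To recover \eqref{dy}, note that under Dyakonov's hypotheses only (c) can occur, and that the embedding forces $a_n^{1/q}\lesssim|I_n|^{1/p}$. Each of \eqref{c1} and \eqref{c2} gives $|I_n|^{1/p}\lesssim\rho_na_n^{1/q}$. Hence $\inf\rho_n>0$ and $a_n^{1/q}\asymp|I_n|^{1/p}$. The identity $H^p|_\Z=L^q(\mu)$ then reads $\ell^p=\ell^q$, so $p=q$. Without the embedding hypothesis, on the other hand, every pair $(p,q)$ and every Blaschke sequence occur in (c).

Case (b) is modeled on the theorem of Brown, Shields and Zeller on dominating sets \cite{BSZ}. Case (c) is a weighted interpolation problem on a sequence that need not be separated. Such problems go back to \cite{Sn,DS,TW,G1}. For $p,q\ge1$ they were reduced by duality to Carleson embeddings in the work of McPhail \cite{M}, Nakazi \cite{N}, and Jacob, Partington and Pott \cite{JPP}. In that range, \eqref{c1} and \eqref{c2} are explicit forms of their criteria. Duality is unavailable for $p<1$, and there we rely on the next theorem.

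For a sequence $w=\{w_n\}$, let $N_p(w)$ be the infimum of the constants $C$ with the following property: whenever $|w_n'|\le|w_n|$ for all $n$, there is $f\in H^p$ with $f(z_n)=w_n'$ and $\|f\|_p\le C$. By the closed graph theorem, $N_p(w)$ is finite as soon as all these $w'$ lie in $H^p|_\Z$.

\begin{thm}\label{free}
For every $0<p<\infty$ and every Blaschke sequence of distinct points,
$$N_p(w)\asymp\Big\|\sum_n\frac{|w_n|}{\rho_n}\chi_n\Big\|_p,$$
with constants that depend only on $p$.
\end{thm}

In particular, $\ell^\infty\subset H^p|_\Z$ if and only if $\sum_n\rho_n^{-1}\chi_n\in L^p$. The essential point of Theorem \ref{free}, which we have not found in the literature, is the lower bound for $p<1$.

We turn to other spaces, now assuming that the embedding is bounded. Let $X$ be a space of holomorphic functions with an $L^p$ (quasi)norm, and let $\kappa(z)$ be the norm of evaluation at $z$. We call $\mu$ \emph{sampling} for $X$ if $\|f\|_{L^p(\mu)}\asymp\|f\|_X$ on $X$. We call it \emph{interpolating} for $X$ if
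$$\mu=\sum_na_n\delta_{z_n},\qquad a_n\asymp\kappa(z_n)^{-p},\qquad\big\{\{f(z_n)/\kappa(z_n)\}:f\in X\big\}=\ell^p.$$
Either property makes the range of $X\to L^p(\mu)$ closed. For the unweighted Bergman space of the disk, Dyakonov \cite[Theorem 1.3]{Dy} showed that nothing else does. This holds with no regularity of the weight or of the domain.

Let $\Omega$ be a domain in $\C^d$, and let $\nu$ be a Borel measure on $\Omega$ that is finite on compact sets. Let $A^p(\nu)$ consist of the holomorphic functions in $L^p(\nu)$. We assume only that
\begin{equation}\label{bpe}
\sup_K|f|\le C_K\|f\|_{L^p(\nu)},\qquad f\in A^p(\nu),
\end{equation}
for each compact $K\subset\Omega$. Weighted Fock spaces are thus included.

\begin{thm}\label{bergman}
Let $0<p,q<\infty$, and let $\mu$ be a Borel measure on $\Omega$ such that $A^p(\nu)\subset L^q(\mu)$, the embedding having infinite rank. If its range is closed, then $p=q$. When $d=1$, the range is closed if and only if $p=q$ and $\mu$ is sampling or interpolating for $A^p(\nu)$.
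\end{thm}

In \cite{Dy} the same question is raised for the model spaces
$$K^p_\theta:=H^p\cap\theta\ov z\ov{H^p},\qquad1\le p<\infty,\quad\theta\text{ inner},$$
and it is suggested that they should behave like Bergman spaces. Here it is natural to admit measures with a singular part on $\T$. We recall Aleksandrov's density theorem: $K^p_\theta\cap C(\ov\D)$ is dense in $K^p_\theta$ (see \cite[Chapter 8]{CMR} and, for $p=1$, also \cite[Chapter 5]{CR}). A finite measure $\mu$ on $\ov\D$ is called \emph{$(p,q)$-Carleson for $K^p_\theta$} if $\|f\|_{L^q(\mu)}\lesssim\|f\|_p$ on this dense subspace. The embedding $J:K^p_\theta\to L^q(\mu)$, and evaluation at atoms lying on $\T$, are then defined by continuity.

\begin{thm}\label{model}
Let $1\le p<\infty$ and $0<q<\infty$. Let $\mu$ be $(p,q)$-Carleson for $K^p_\theta$, with $J$ of infinite rank. Then $J$ has closed range if and only if $p=q$ and one of the following holds:

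{\rm(a)} $\mu$ is sampling for $K^p_\theta$;

{\rm(b)} $\mu$ is interpolating for $K^p_\theta$;

{\rm(c)} $p\in\{1,2\}$, $\mu$ has a nonzero singular nonatomic part on $\T$, and $J$ is onto.
\end{thm}

So the expectation of \cite{Dy} is correct for all measures on $\D$, and for all measures on $\ov\D$ when $p\notin\{1,2\}$. The two exceptional exponents cannot be removed.

\begin{prop}\label{sharp}
For $p=1$ and for $p=2$, there exist an inner function $\theta$ and a nonzero nonatomic singular measure $\mu$ on $\T$ such that $J:K^p_\theta\to L^p(\mu)$ is bounded and onto, but not one-to-one.
\end{prop}

For $p=2$ this comes from Clark's theory \cite{Cl}, whereas $p=1$ requires a construction. The closest precedent for the atomicity statement in Theorem \ref{model} is Aleksandrov's study \cite{A} of Clark measures in $L^p$ with $p\ne2$. Sampling measures for model spaces are studied in \cite{Vo,BFGHR}. We stress that Theorems \ref{bergman} and \ref{model}, unlike Theorem \ref{hardy}, are structural: we do not describe in geometric terms the classes of measures to which they lead.

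Section 2 contains auxiliary results. Hardy spaces are dealt with in Section 3, and Bergman and model spaces in Section 4.

\section{Preliminaries}

We use the open mapping and closed graph theorems in their versions for $F$-spaces \cite[Chapter 2]{R}. We also use the Carleson--Duren theorem \cite{Du} in the following form: for $0<a\le b<\infty$ and $t_n\ge0$, one has $H^a\subset L^b(\sum t_n\delta_{z_n})$ if and only if $\sum_{I_n\subset I}t_n\lesssim|I|^{b/a}$ for all arcs $I$, with the corresponding control of constants.

The first lemma belongs to the multiplier theory of discrete tent spaces; compare \cite{Lu,Ve}. We prove the version that we need.

\begin{lem}\label{mult}
Let $0<p<q\le\infty$ and $\beta_n>0$, and put $V=(\sum\beta_n^s\chi_n)^{1/s}$. The best constant $C$ in
\begin{equation}\label{multineq}
\Big\|\sum_nd_n\beta_n\chi_n\Big\|_p\le C\,\big\|\{d_n|I_n|^{1/q}\}\big\|_{\ell^q},\qquad d_n\ge0,
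\end{equation}
is comparable to $\|V\|_r$.
\end{lem}

\begin{proof}
Write $U=\sum d_n\beta_n\chi_n$. Pointwise, $U\le V\,\|\{d_n\chi_n\}\|_{\ell^q}$, so H\"older's inequality gives $C\le\|V\|_r$. For the converse we may assume that there are finitely many arcs. If $q=\infty$, take $d_n=1$.

Let $1<q<\infty$, and choose
$$d_n=\beta_n^{s-1}t_n,\qquad t_n^q=\frac1{|I_n|}\int_{I_n}V^{r-s}\,dm.$$
Then $\sum d_n^q|I_n|=\|V\|_r^r$ and $U=\sum\beta_n^st_n\chi_n$. Since $r/p-r/q=1$, it suffices to show that $\|V\|_r^{r/p}\lesssim\|U\|_p$. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. If $r>s$, then $p>1$ and $p'/s=r/(r-s)>1$. Also $t_n^{q-1}\le(\mathcal MV^{r-s})^{1/s}$ on $I_n$. Therefore
$$\|V\|_r^r=\sum_n\beta_n^st_n^q|I_n|\le\int U\,(\mathcal MV^{r-s})^{1/s}\,dm\lesssim\|U\|_p\|V\|_r^{r/p'},$$
as required. If $r\le s$, put $W=(\mathcal MV^{r/2})^{2/r}$, so that $\|W\|_r\lesssim\|V\|_r$. Jensen's inequality gives $t_n^q\ge W^{r-s}$ on $I_n$, whence $V^s\le UW^{(s-r)/q}$. By H\"older's inequality, $\|V\|_r^s\lesssim\|U\|_p\|V\|_r^{(s-r)/q}$. This is what we need, because $s-(s-r)/q=r/p$.

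Finally, let $q\le1$. For each integer $k$, select from the arcs with $2^k\le\beta_n<2^{k+1}$ a disjoint subfamily whose union $O_k$ has at least a third of the measure of the union of all of them. Put $d_n=2^{kr/q}$ for the selected arcs and $d_n=0$ otherwise. Let $\Sigma=\sum_k2^{kr}m(O_k)$. Then $\sum d_n^q|I_n|=\Sigma$ and $\|V\|_r^r\lesssim\Sigma$, while
$$U^p\ge\max_k2^{kr}\chi_{O_k}\gtrsim\sum_k2^{kr}\chi_{O_k}.$$
Thus \eqref{multineq} yields $\Sigma^{1/p}\lesssim C\Sigma^{1/q}$, and so $\|V\|_r\lesssim C$.
\end{proof}

The Brezis--Lieb lemma \cite{BL} states that if $0<p<\infty$ and $u_n$ is a bounded sequence in $L^p(\nu)$ tending to $0$ a.e., then
\begin{equation}\label{bl}
\|f+u_n\|^p-\|u_n\|^p\to\|f\|^p,\qquad f\in L^p(\nu).
\end{equation}
We now transfer this relation to a quotient space. Asymptotic identities of this kind were studied by Kalton and Werner \cite{KW}.

\begin{lem}\label{split}
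Let $0<p,q<\infty$, let $X$ be a closed subspace of $L^p(\nu)$, and let $J:X\to L^q(\mu)$ be a bounded operator with closed range $Y$. Suppose that $y_n\in Y$ satisfy $\|y_n\|_{L^q(\mu)}\asymp1$ and the following condition.

{\rm(S)} Whenever $y\in Y$ and $f_n$ is a bounded sequence in $X$ with $Jf_n=y+y_n$ along some subsequence, there are $u_n\in X$ such that, along a further subsequence, $u_n\to0$ $\nu$-a.e., $\|Ju_n-y_n\|_{L^q(\mu)}\to0$ and
$$\|f_n-u_n\|_X^p+\|u_n\|_X^p\le\|f_n\|_X^p+o(1).$$

Then there are $n_1<n_2<\cdots$ with $\|y_{n_1}+\dots+y_{n_k}\|_{L^q(\mu)}\asymp k^{1/p}$. If in addition $y_n\to0$ $\mu$-a.e., then $p=q$.
\end{lem}

\begin{proof}
Put $[y]=\inf\{\|f\|_X:Jf=y\}$. By the open mapping theorem, $[y]\asymp\|y\|_{L^q(\mu)}$ on $Y$. Since $[\,\cdot\,]^{\min(p,1)}$ is subadditive, $[\,\cdot\,]^p$ is uniformly continuous on bounded sets. We claim that
\begin{equation}\label{quot}
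[y+y_n]^p-[y_n]^p\to[y]^p,\qquad y\in Y.
\end{equation}
It is enough to check this along a subsequence of any given subsequence.

Applying (S) with $\|f_n\|_X\le[y+y_n]+o(1)$, we get $[y]^p+[y_n]^p\le[y+y_n]^p+o(1)$. Next apply (S) with $0$ in place of $y$ and with $\|f_n\|_X\le[y_n]+o(1)$. The resulting $u_n$ satisfy $\|u_n\|_X^p\le[y_n]^p+o(1)$. For any $f$ with $Jf=y$, relation \eqref{bl} now gives
$$[y+y_n]^p\le\|f+u_n\|_X^p+o(1)\le\|f\|_X^p+[y_n]^p+o(1).$$
This proves \eqref{quot}.

Choosing each $n_k$ large enough in terms of its predecessors, we obtain $[y_{n_1}+\dots+y_{n_k}]^p\asymp k$. If $y_n\to0$ a.e., then \eqref{bl} in $L^q(\mu)$ lets us arrange at the same time that $\|y_{n_1}+\dots+y_{n_k}\|_{L^q(\mu)}^q\asymp k$. Hence $p=q$.
\end{proof}

The next construction is familiar from the theory of $M$-ideals in uniform algebras; see \cite{HWW}.

\begin{lem}\label{peak}
Let $E\subset\T$ be compact, with $m(E)=0$. There are polynomials $P_k$ such that $|1-P_k|<1/k$ on $E$, $P_k\to0$ uniformly on compact subsets of $\ov\D\setminus E$, and $\sup_{\ov\D}(|P_k|+|1-P_k|)\to1$.
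\end{lem}

\begin{proof}
By Fatou's theorem \cite[Chapter 6]{Ho}, there is $\varphi$ in the disk algebra with $\varphi=1$ on $E$ and $|\varphi|<1$ elsewhere on $\ov\D$. For $k\ge2$, put $t=k(1-\varphi)^{1/k}$ and $Q_k=1/(1+t)$. Then $Q_k=1$ on $E$, and $Q_k\to0$ locally uniformly off $E$. Since $|\arg t|\le\pi/2k$, we have
$$|Q_k|+|1-Q_k|=\frac{1+|t|}{|1+t|}\le\frac1{\cos(\pi/2k)}.$$
Take for $P_k$ a polynomial with $\|P_k-Q_k\|_\infty<1/k$.
\end{proof}

\begin{lem}\label{normal}
If $1\le p<\infty$ and a bounded sequence in $K^p_\theta$ converges locally uniformly in $\D$ to $f$, then $f\in K^p_\theta$.
\end{lem}

\begin{proof}
Clearly $f\in H^p$. Koml\'os's theorem \cite{Ko} says that every bounded sequence in $L^1$ has a subsequence whose arithmetic means converge a.e. In our case these means $g_n$ lie in $K^p_\theta$ and are bounded in $L^1$, so they converge in $H^{1/2}$, necessarily to $f$. The functions $\theta\ov z\,\ov g_n\in H^p$ then converge in $L^{1/2}$ to $\theta\ov z\ov f$. Hence $\theta\ov z\ov f\in H^{1/2}\cap L^p=H^p$.
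\end{proof}

\section{Proofs of Theorems \ref{hardy} and \ref{free}}

For $\psi\ge0$ on $\T$, let $\mathcal H\psi(z)=\int\frac{\zeta+z}{\zeta-z}\psi(\zeta)\,dm(\zeta)$. Then
\begin{equation}\label{herg}
\re\mathcal H\psi(z_n)\gtrsim\frac1{|I_n|}\int_{I_n}\psi\,dm,\qquad
\|\mathcal H\psi\|_t\lesssim\|\psi\|_t\quad(1<t<\infty).
\end{equation}
Note also that the points $z_n$ with $\zeta\in I_n$ lie in a Stolz angle at $\zeta$ of fixed aperture.

\begin{proof}[Proof of Theorem \ref{free}]
By normal families, $N_p(w)$ is the supremum of the corresponding quantities for the finite sets $\{z_1,\dots,z_k\}$. The numbers $\rho_n$ computed for these sets decrease to the original ones as $k\to\infty$. We may therefore assume that $\Z$ is finite and $w\ne0$. Let $B$ be the Blaschke product with zeros $\Z$, and put
$$u_n=\frac{|w_n|}{|B'(z_n)|}=\frac{(1-|z_n|^2)|w_n|}{\rho_n},\qquad
A=\sum_n\frac{|w_n|}{\rho_n}\chi_n,\qquad M=\|A\|_p.$$

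\smallskip\emph{Step 1: duality.} Let $1\le p\le\infty$. The least $H^p$ norm of an interpolant of $w'$ is the supremum of $|\sum w_n'g(z_n)/B'(z_n)|$ over the unit ball of $H^{p'}$; see \cite[Chapters IV and VII]{G}. Hence
\begin{equation}\label{dual}
N_p(w)=\sup\Big\{\sum_nu_n|g(z_n)|:\ g\in H^{p'},\ \|g\|_{p'}\le1\Big\}.
\end{equation}
By the monotonicity just noted, this formula holds for infinite $\Z$ too. For $p=1$, taking $g=1$ gives $N_1(w)\ge M$. For $1<p<\infty$, take $g=\mathcal H(A^{p-1})$. By \eqref{herg}, $\sum u_n|g(z_n)|\gtrsim M^p$ and $\|g\|_{p'}\lesssim M^{p-1}$. Thus $N_p(w)\gtrsim M$ for $1\le p<\infty$.

\smallskip\emph{Step 2: the upper bound, for $0<p<\infty$.} We use a factorization in the spirit of \cite{CV}. Put
$$G=\mathcal H(A^{p/2}),\qquad\tau=\sum_nu_n\,(\re G(z_n))^{-2/p}\,\delta_{z_n}.$$
Then $\re G>0$ and $\|G\|_2\lesssim M^{p/2}$. If $w_n\ne0$, then \eqref{herg} and Jensen's inequality give
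$$(\re G(z_n))^{-2/p}\lesssim\frac1{|I_n|}\int_{I_n}\frac{dm}A.$$
Consequently, for every arc $I$,
$$\sum_{I_n\subset I}\tau(\{z_n\})\lesssim\int_{I\cap\{A>0\}}\frac1A\sum_n\frac{|w_n|}{\rho_n}\chi_n\,dm\le|I|.$$
By Carleson's theorem,
\begin{equation}\label{tau}
\int|g|\,d\tau\lesssim\|g\|_1,\qquad g\in H^1.
\end{equation}
Let $F=G^{2/p}$, so that $\|F\|_p\lesssim M$. From \eqref{tau} and the case $p=\infty$ of \eqref{dual} we get $N_\infty(\{w_n/F(z_n)\})\lesssim1$. Multiplying the bounded interpolants by $F$ yields $N_p(w)\lesssim M$.

\smallskip\emph{Step 3: the lower bound, for $0<p<1$.} Normalize $w$ so that $N_p(w)=1/2$. We must show that $M\lesssim1$. With $G$ as in Step 2, put
$$\gamma=\frac2p-2>0,\qquad S=\sum_nu_n|G(z_n)|^{-\gamma}.$$
We shall estimate $S$ from both sides.

Let $G^*$ be the nontangential maximal function of $G$. Then $A\le(G^*)^\gamma D$, where
$$D=\sum_n\frac{|w_n|}{\rho_n}|G(z_n)|^{-\gamma}\chi_n,\qquad\|D\|_1\le S.$$
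Since $\gamma p/(1-p)=2$, H\"older's inequality gives
$$M^p\le\|G^*\|_2^{2(1-p)}S^p\lesssim M^{p(1-p)}S^p.$$
In other words,
\begin{equation}\label{Slow}
M^p\lesssim S.
\end{equation}

Now choose $w_n'$ with $|w_n'|=|w_n|$ and $w_n'G(z_n)^{-\gamma}/B'(z_n)\ge0$. Take $f\in H^p$ with $f(z_n)=w_n'$ and $\|f\|_p\le1$. We perturb $G$ so as to control $f$, by setting
$$H=\mathcal H(|f|^{p/2}),\qquad\Phi=f\,(G+H)^{-\gamma}.$$
Then $\|H\|_2\lesssim1$, and $|f|^{p/2}\le\re H\le|G+H|$ in $\D$ by subharmonicity. Hence $|\Phi|\le|f|^{1-\gamma p/2}=|f|^p$, so $\|\Phi\|_1\le1$. The residue theorem gives
$$\Big|\sum_n\frac{w_n'\,(G+H)(z_n)^{-\gamma}}{B'(z_n)}\Big|=\Big|\frac1{2\pi i}\int_\T\frac{\Phi}{B}\,dz\Big|\le1.$$
With $H$ omitted, the sum on the left would equal $S$. On the segment joining $G(z)$ to $G(z)+H(z)$ the real part is at least $\re G(z)$, so
$$|(G+H)^{-\gamma}-G^{-\gamma}|\le\gamma|H|(\re G)^{-\gamma-1}\le\gamma|GH|(\re G)^{-2/p}.$$
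Using \eqref{tau}, we obtain
$$S\le1+\gamma\int|GH|\,d\tau\lesssim1+\|G\|_2\|H\|_2\lesssim1+M^{p/2}.$$
Together with \eqref{Slow}, this gives $M^p\lesssim1+M^{p/2}$. As $M$ is finite, $M\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
The space $\mathcal D=H^p\cap L^q(\mu)$ is complete under $\|f\|_p+\|f\|_{L^q(\mu)}$, and $J$ is bounded on it. As in \cite{Dy}, we argue according to whether $J$ has a kernel. By the open mapping theorem, $J$ is one-to-one with closed range if and only if
\begin{equation}\label{rev}
\|f\|_p\le C\|f\|_{L^q(\mu)},\qquad f\in\mathcal D.
\end{equation}
If $J$ is not one-to-one, then $\mu$ is carried by the zero set of a nonzero $H^p$ function, so it has the form in (c). It thus suffices to prove two claims: that \eqref{rev} holds exactly in cases (a) and (b), and that a measure of the form in (c) has closed range exactly under \eqref{c1}--\eqref{c2}.

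\smallskip\emph{Case 1: estimate \eqref{rev} with $q<\infty$.} Condition (a) implies \eqref{rev} by H\"older's inequality. Conversely, assume \eqref{rev} and fix a nonzero $f\in\mathcal D$. Apply \eqref{rev} to $z^k\varphi f$, where $\varphi\in H^\infty$, and let $k\to\infty$. The integral over $\D$ tends to $0$ by dominated convergence, and we are left with
$$\|\varphi f\|_p\le C\|\varphi fh^{1/q}\|_q.$$
Here $|\varphi|$ can be any measurable function that is bounded above and away from zero, and $f\ne0$ a.e. Passing to limits, we get $\|g\|_p\le C\|gh^{1/q}\|_q$ for all measurable $g\ge0$. So $h>0$ a.e., and $h^{-1/q}$ multiplies $L^q$ into $L^p$. Since $m$ is nonatomic, this means that $p\le q$ and $h^{-1/q}\in L^r$.

\smallskip\emph{Case 2: estimate \eqref{rev} with $q=\infty$.} We have $\sup_\Lambda|f|\le\|f\|_{L^\infty(\mu)}$. Under (b), therefore, $|f|\le\|f\|_{L^\infty(\mu)}$ a.e.\ on $\T$, and \eqref{rev} follows.

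Suppose that (b) fails, and let $I_z$ be the arc attached to $z\in\D$ in the same way as $I_n$ is to $z_n$. For some $t<1$, the set
$$K=\{h=0\}\setminus\bigcup\{I_z:z\in\Lambda,\ |z|>t\}$$
has positive measure. Let $F$ be outer, with modulus $1$ on $K$ and $1/e$ on $\T\setminus K$. By \eqref{herg}, $|F(z)|\le c<1$ for all $z\in\Lambda$ with $|z|>t$. Thus $f=zF$ satisfies $\|f\|_{L^\infty(\mu)}<1$, whereas $\|f^k\|_p\ge m(K)^{1/p}$ for all $k$. So \eqref{rev} fails.

\smallskip\emph{Case 3: $\mu=\sum a_n\delta_{z_n}$, with $\{z_n\}$ a Blaschke sequence.} The range contains every finitely supported sequence, as one sees by omitting one factor from the Blaschke product. If the range is closed, the open mapping theorem provides interpolants of norm $\lesssim\|w\|_{L^q(\mu)}$ for all truncations of any $w\in L^q(\mu)$. Normal families then provide one for $w$ itself. Hence
\begin{equation}\label{onto}
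N_p(w)\lesssim\|w\|_{L^q(\mu)},\qquad w\in L^q(\mu).
\end{equation}
Conversely, \eqref{onto} makes $J$ onto. To interpret \eqref{onto}, put $d_n=|w_n|(a_n/|I_n|)^{1/q}$, so that
$$\frac{|w_n|}{\rho_n}=d_n\beta_n,\qquad\|w\|_{L^q(\mu)}=\big\|\{d_n|I_n|^{1/q}\}\big\|_{\ell^q}.$$

If $p<q$, then Theorem \ref{free} and Lemma \ref{mult} show that \eqref{onto} is equivalent to \eqref{c1}.

If $1<q\le p$, then \eqref{dual} and the duality between $\ell^q$ and $\ell^s$ turn \eqref{onto} into
$$\Big(\sum_n\beta_n^s|I_n|\,|g(z_n)|^s\Big)^{1/s}\lesssim\|g\|_{p'},\qquad g\in H^{p'}.$$
Here $1\le p'\le s<\infty$, so the Carleson--Duren theorem identifies this with \eqref{c2}.

If $q\le\min(1,p)$, then $\|\cdot\|_p^q$ is subadditive, and it suffices to test \eqref{onto} on sequences with a single nonzero term. The least norm of an $H^p$ function equal to $1$ at $z_n$ and to $0$ on the rest of $\Z$ is $(1-|z_n|^2)^{1/p}/\rho_n$. So \eqref{onto} says that $\beta_n\lesssim|I_n|^{1/q-1/p}$, which is \eqref{c2} for $s=\infty$.
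\end{proof}

\section{Proofs of Theorems \ref{bergman}, \ref{model} and Proposition \ref{sharp}}

In both theorems the sufficiency of the stated conditions is clear. We therefore assume that the embedding $J:X\to L^q(\mu)$ has closed, infinite-dimensional range $Y$, where $X$ is $A^p(\nu)$ or $K^p_\theta$. A bounded sequence in $X$ will be called \emph{null} if it tends to $0$ locally uniformly in the underlying domain. Two observations serve for both proofs.

First, $Y$ is not locally compact, so there is a bounded sequence $f_n\in X$ with $\|Jf_n-Jf_k\|_{L^q(\mu)}\ge c>0$ for $n\ne k$. Pass to a locally uniformly convergent subsequence and put $g_n=f_{n+1}-f_n$. Then
\begin{equation}\label{null}
\{g_n\}\text{ is null and }\|Jg_n\|_{L^q(\mu)}\asymp1.
\end{equation}

Second, suppose that $p=q$, that $\mu=\sum a_n\delta_{z_n}$, and that $J$ is onto. Boundedness gives $a_n^{1/p}\kappa(z_n)\lesssim1$. The open mapping theorem, applied to the function $a_n^{-1/p}\chi_{\{z_n\}}$, gives the reverse estimate. Hence $\mu$ is interpolating.

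\begin{proof}[Proof of Theorem \ref{bergman}]
By \eqref{bpe}, $X=A^p(\nu)$ is closed in $L^p(\nu)$, and $J$ is bounded by the closed graph theorem. Put $y_n=Jg_n$, with $g_n$ as in \eqref{null}, so that $y_n\to0$ pointwise. To verify (S), let $Jf_n=y+y_n$ with $f_n$ bounded. A subsequence of $f_n$ converges locally uniformly to some $f$, which lies in $X$ by Fatou's lemma and satisfies $Jf=y$. The functions $u_n=f_n-f$ tend to $0$ pointwise, satisfy $Ju_n=y_n$, and obey the inequality in (S) by \eqref{bl}. Lemma \ref{split} now gives $p=q$.

Let $d=1$. If $J$ is one-to-one, then $\mu$ is sampling by the open mapping theorem. Otherwise, take $f\ne0$ in the kernel. The measure $\mu$ is carried by the zeros of $f$, so it is purely atomic. If an atom $z_n$ is a zero of order $j$, then $f/(z-z_n)^j$ belongs to $X$, since $\nu$ is finite on compact sets. Its image under $J$ is a nonzero multiple of $\chi_{\{z_n\}}$. Thus $Y$ is dense, so $J$ is onto and $\mu$ is interpolating.
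\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
For $\lambda\in\D$, the operator $R_\lambda f=(f-f(\lambda))/(z-\lambda)$ is bounded on $K^p_\theta$ and preserves continuity on $\ov\D$. By the density theorem, $Jf=f$ a.e.\ with respect to $\mu|_\D$ and to the absolutely continuous part of $\mu|_\T$, and
\begin{equation}\label{inter}
(z-\lambda)\,JR_\lambda f=Jf-f(\lambda)\qquad\mu\text{-a.e.}
\end{equation}

\smallskip\emph{Step 1: if $J$ is not one-to-one, then it is onto.} Let $Jf=0$ with $f\ne0$. Then $\mu|_\D$ is purely atomic and $\mu|_\T$ is singular. If an atom $\lambda\in\D$ is a zero of $f$ of order $j$, then \eqref{inter} shows that $JR_\lambda^jf$ is a nonzero multiple of $\chi_{\{\lambda\}}$. Hence $Y\supset L^q(\mu|_\D)$.

On $\T$, iteration of \eqref{inter} gives
$$JR_0^kf=-\sum_{j<k}\widehat f(j)\,\ov z^{\,k-j}.$$
It follows by induction that $Y$ contains $\ov z^{\,k}\chi_\T$ for every $k\ge1$. These functions span a dense subspace of $L^q(\mu|_\T)$. For $q\ge1$ this follows from the F.\ and M.\ Riesz theorem, because $\mu|_\T$ is singular, and for $q<1$ it follows from the case $q=1$. So $Y=L^q(\mu)$.

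\smallskip\emph{Step 2: localization of null sequences.} For a polynomial $P=\sum c_jz^j$, put $T_P=\sum\ov c_jR_0^j$. We claim that, for every null sequence $g_n$,
\begin{equation}\label{loc}
\|T_Pg_n-\ov Pg_n\|_p\to0,\qquad\|JT_Pg_n-\ov P\,Jg_n\|_{L^q(\mu)}\to0.
\end{equation}
Since $R_0g_n$ is again null, it suffices to treat $P=z$. On $\T$ we have $R_0g_n-\ov zg_n=-\ov zg_n(0)$, which gives the first relation. For the second, fix $0<t<1$. On $\{|z|\le t\}$, both $g_n$ and $R_0g_n$ tend to $0$ uniformly. On $\{t<|z|\le1\}$, \eqref{inter} gives
$$|JR_0g_n-\ov zJg_n|\le t^{-1}\big((1-t^2)|Jg_n|+|g_n(0)|\big).$$
Letting $n\to\infty$ and then $t\to1$ proves the claim.

\smallskip\emph{Step 3: a criterion for {\rm(S)}.} Let $E\subset\T$ be compact with $m(E)=0$. Let $y_n\in Y$ satisfy $\|y_n\|_{L^q(\mu)}\asymp1$ and
$$\int_{\ov\D\setminus O}|y_n|^q\,d\mu\to0\quad\text{for every neighborhood $O$ of $E$.}$$
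We claim that (S) holds in each of the following situations:
\begin{itemize}
\item[(i)] $\mu(E)=0$;
\item[(ii)] $p=q>1$ and $y_n\to0$ weakly in $L^p(\mu)$.
\end{itemize}

Let $Jf_n=y+y_n$ with $f_n$ bounded. By Lemma \ref{normal}, along a subsequence we have $f_n=f+g_n$, where $f\in K^p_\theta$ and $g_n$ is null. Thus $Jg_n=y-Jf+y_n$. Take $P_k$ from Lemma \ref{peak}. As $k\to\infty$,
$$\|P_kf\|_p\to0,\qquad\|P_k(y-Jf)\|_{L^q(\mu)}\to0.$$
The first relation follows from dominated convergence, and so does the second in situation (i). In situation (ii), $g_n\to0$ weakly, so $y-Jf=0$.

Since $|1-P_k|<1/k$ near $E$, we also have
$$\limsup_n\|(1-P_k)y_n\|_{L^q(\mu)}\lesssim1/k.$$
In view of \eqref{loc}, we can choose $n=n(k)$ increasing so fast that the functions $u_n=T_{P_k}g_n$ satisfy
$$\|u_n-\ov P_kf_n\|_p\to0,\qquad\|Ju_n-y_n\|_{L^q(\mu)}\to0.$$
The first of these shows that $u_n\to0$ in measure on $\T$, hence a.e.\ along a subsequence. It also shows that
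$$\|f_n-u_n\|_p^p+\|u_n\|_p^p=\int\big(|1-P_k|^p+|P_k|^p\big)|f_n|^p\,dm+o(1).$$
Because $p\ge1$, we have $|1-P_k|^p+|P_k|^p\le(|1-P_k|+|P_k|)^p\le1+o(1)$. This proves (S).

\smallskip\emph{Step 4: $p=q$.} In constructing \eqref{null}, we may arrange by a diagonal argument that $Jg_n\to0$ at every atom of $\mu$. Along a subsequence, $|Jg_n|^q\,d\mu$ converges weak-star to a nonzero measure $\tau$, which is carried by $\T$. Fix $\zeta$ in the support of $\tau$.

We may assume in this step that $\mu(\{\zeta\})=0$. Indeed, deleting an atom at $\zeta$ does not change $\tau$. It also leaves the range closed, since the new range is the set of elements of the closed subspace $Y+\C\chi_{\{\zeta\}}$ that vanish at $\zeta$.

Put $\varphi=(1+\ov\zeta z)/2$. For fixed $N$, \eqref{loc} shows that $|JT_{\varphi^N}g_n|^q\,d\mu$ converges weak-star to $|\varphi|^{Nq}\,d\tau$. The latter measures, once normalized, converge to $\delta_\zeta$ as $N\to\infty$. A diagonal choice therefore produces $y_n\in Y$ of norm $1$ with $|y_n|^q\,d\mu\to\delta_\zeta$. In particular $y_n\to0$ in measure, and we may assume that $y_n\to0$ $\mu$-a.e. Step 3(i) with $E=\{\zeta\}$ and Lemma \ref{split} give $p=q$.

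\smallskip\emph{Step 5: conclusion.} If $J$ is one-to-one, we are in case (a). Otherwise $J$ is onto, by Step 1. If $\mu$ is purely atomic, we are then in case (b). If it is not, its nonatomic part $\mu_c$ is a nonzero singular measure on $\T$, and it remains to show that $p>1$ forces $p=2$.

Choose a compact set $E\subset\T$ with $m(E)=0$ and $\mu_c(E)>0$. Let $y_n$ be a Rademacher sequence for the normalized measure $\mu_c|_E$, extended by zero off $E$ and at the atoms of $\mu$. These functions belong to $Y=L^p(\mu)$ and tend weakly to $0$. By Step 3(ii) and Lemma \ref{split}, there are indices with
$$\|y_{n_1}+\dots+y_{n_k}\|_{L^p(\mu)}\asymp k^{1/p}.$$
By Khintchine's inequality, the same norm is comparable to $k^{1/2}$. Hence $p=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
It is enough to find $\theta$ and a nonatomic singular probability measure $\sigma$ such that $K^p_\theta\to L^p(\sigma)$ is bounded and onto. The restriction of $\sigma$ to a set of measure $1/2$ will then serve as $\mu$. For $p=2$, any such $\sigma$ is a Clark measure of some inner function $\theta$, and the embedding $K^2_\theta\to L^2(\sigma)$ is unitary \cite{Cl,P}.

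Let $p=1$. Put $\eta=1/100$, and let $\sigma$ be the distribution of $e^{it}$, where $t=\sum_{j\ge1}\varepsilon_j\eta^j$ and the digits $\varepsilon_j$ are independent and uniform on $\{0,1\}$. Let $E$ be the support of $\sigma$. For a word $\alpha\in\{0,1\}^n$, let $E_\alpha$ be the part of $E$ whose digits begin with $\alpha$, and set
$$x_\alpha=\sum_{j\le n}\alpha_j\eta^j-\eta^{n+1},\qquad
\lambda_\alpha=\big(1-e^{-50^n}\big)e^{ix_\alpha},\qquad
e_\alpha(z)=\frac{50^{-n}}{1-\ov\lambda_\alpha z}.$$
We use only words of length $n\ge n_0$, with $n_0$ large. Let $\theta$ be the Blaschke product with zeros $\lambda_\alpha$.

On $E_\alpha$ we have $\eta^{n+1}\le t-x_\alpha\le3\eta^{n+1}$. The points of $E$ whose digits first differ from $\alpha$ at place $j\le n$ form a set of measure $2^{-j}$, on which $|t-x_\alpha|\ge\eta^j/2$. Hence
\begin{equation}\label{cantor}
33\le\int_{E_\alpha}\frac{50^{-n}\,d\sigma}{t-x_\alpha}\le100,\qquad
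\int_{E\setminus E_\alpha}\frac{50^{-n}\,d\sigma}{|t-x_\alpha|}\le3.
\end{equation}
Moreover, $1-|\lambda_\alpha|\le(t-x_\alpha)^2$ on $E$, so uniformly on $E$,
\begin{equation}\label{kern}
e_\alpha(e^{it})=\frac{50^{-n}\,i}{t-x_\alpha}+O(50^{-n}).
\end{equation}
In particular, $\|e_\alpha\|_{L^1(\sigma)}\lesssim1$.

Next, $\|e_\alpha\|_1\asymp50^{-n}\log\frac1{1-|\lambda_\alpha|}=1$. The arcs $\Gamma_\alpha=\{e^{it}:|t-x_\alpha|<\eta^{n+2}\}$ are pairwise disjoint. Indeed, for words of equal length their centers are at least $\eta^n/2$ apart, and words of different lengths are distinguished by the fact that $x_\alpha$ lies at angular distance $\eta^{n+1}$ from $E$. The integral of $|e_\alpha|$ over $\T\setminus\Gamma_\alpha$ is $O(n\,50^{-n})$, which is at most $\|e_\alpha\|_1/4$ if $n_0$ is large. Integrating over each arc separately, we get
$$\Big\|\sum c_\alpha e_\alpha\Big\|_1\ge\frac12\sum|c_\alpha|\,\|e_\alpha\|_1\asymp\sum|c_\alpha|.$$

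The $e_\alpha$ span a dense subspace of $K^2_\theta$, and hence of $K^1_\theta$ by the density theorem. So each $f\in K^1_\theta$ equals $\sum c_\alpha e_\alpha$ with $\sum|c_\alpha|\asymp\|f\|_1$. This series converges absolutely $\sigma$-a.e.\ and in $L^1(\sigma)$. Since $|e_\alpha(\varrho\zeta)|\le2|e_\alpha(\zeta)|$ for $0<\varrho<1$ and $\zeta\in\T$, its sum is the radial limit of $f$ at $\sigma$-almost every point. Thus $\sigma$ is $(1,1)$-Carleson for $K^1_\theta$.

Finally, let $\psi\in L^\infty(\sigma)$ have norm $1$. By martingale convergence, there are a number $c$ with $|c|\ge1/2$ and arbitrarily long words $\alpha$ such that
$$2^n\int_{E_\alpha}|\psi-c|\,d\sigma\le\frac1{100}.$$
For these words, \eqref{cantor} and \eqref{kern} give
$$\Big|\int\psi e_\alpha\,d\sigma\Big|\ge\frac{33}2-1-3-O(50^{-n})\ge1$$
once $n$ is large. So the adjoint of $J:K^1_\theta\to L^1(\sigma)$ is bounded below, and $J$ is onto.
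\end{proof}

\end{document}
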